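\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TX}{\widehat{\mathbb{T}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\CAd}{\widehat{\mathrm{CA}}}
\newcommand{\NAd}{\widehat{\mathrm{NA}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
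\newcommand{\tro}[1]{[#1]_{\mathrm{trop}}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Decoration function \& cluster potential]
{Decoration function \& cluster potential: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Genz-Koshevoy-Schumann, the Berenstein-Kazhdan decoration
function on the open double Bruhat cell in $G/\cN$ is the pullback of the
Gross-Hacking-Keel-Kontsevich potential along a regular map of cluster spaces.
We give a short direct proof, which characterizes this map as the only $p$-map
matching the two functions summand by summand. The comparison with the string
and Lusztig parametrizations, from which the theorem was first deduced, becomes
a consequence.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a complex algebraic group $G$ which is simple, simply connected and simply
laced, and a maximal unipotent subgroup $\cN$. The open double Bruhat cell in
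$G/\cN$ gives rise to two cluster spaces $\cA$ and $\cX$ (\cite{BFZ2,FG}). The
first carries the decoration function $f^B=\sum_a f^B_a$ of Berenstein-Kazhdan
\cite{BK}, the second the potential $W=\sum_a W_a$ of
Gross-Hacking-Keel-Kontsevich \cite{GHKK}. Both sums have one term for each
frozen vertex, and both tropicalize to the inequalities of cones used to
parametrize canonical bases.

Genz, Koshevoy and Schumann \cite{GKS} proved that $f^B=W\circ\varphi$ for a
regular map $\varphi:\cA\to\cX$. We prove their theorem in the following form.
A $p$-map is a regular map $\cA\to\cX$ given in every seed by the exchange
matrix, completed by some choice of entries between frozen vertices.

\begin{theorema}\label{thma}
There is a unique $p$-map $\varphi:\cA\to\cX$ with $f^B_a=W_a\circ\varphi$ for
all $a$. In particular, $\varphi$ is regular and
$$f^B=W\circ\varphi.$$
\end{theorema}

The proof in \cite{GKS} finds optimized seeds by following the arrows of the
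quiver through a sequence of mutations. It then compares $f^B$ and $W$ with
geometric lifts of Lusztig's parametrization on every reduced word chart, checks
the comparison against braid moves, and extends the resulting map using a
codimension $2$ theorem of Zelevinsky. Two observations replace these steps.

First, the free entries of a $p$-map rescale each $W_a$ by an arbitrary monomial
in the frozen variables, independently for different $a$. So each summand may be
treated in a seed of its own, and frozen factors may be ignored. Second, a
regular function on $\cA$ which is a Laurent monomial in some cluster has no
mutable variable in its denominator. Since $f^B_a$ is regular, a seed in which
it is the pullback of an inverse frozen coordinate is automatically optimized.
So we never compute the quiver of that seed.

Apart from the cluster structure on the cell, which is needed to regard $f^B$ as
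a function on $\cA$ at all, the only input is one determinantal identity of
Fomin-Zelevinsky. The proof is complete at the end of Section~\ref{sec:proof}.

In Section~\ref{sec:param} we deduce the second theorem in the introduction of
\cite{GKS}. It concerns functions $\fl_\ii,\fs_\ii$ on a torus $\HH$, whose
tropicalizations cut out Lusztig's graded cone $\gr\mathcal L_\ii$ and the graded
string cone $\gr\mathcal S_\ii$ of a reduced word $\ii$. Their Langlands duals
are $\fl^\vee_\ii=\fl_\ii\circ\cD$ and $\fs^\vee_\ii=\fs_\ii\circ\cD$, where
$\cD$ is an isogeny given by the Cartan matrix. We write $\mathcal C_\ii$ and
$\widehat{\mathcal C}_\ii$ for the cones cut out by $f^B$ and $W$ in the charts
$\TT_\ii\subset\cA$ and $\TX_\ii\subset\cX$.

\begin{theorema}\label{thmb}
For each reduced word $\ii$, the maps $\CA,\NA:\TT_\ii\to\HH$ and
$\CAd,\NAd:\HH\to\TX_\ii$ of Definition~\ref{def:maps} are isomorphisms of tori,
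and
\begin{gather}
\varphi|_{\TT_\ii}=\NAd\circ\cD\circ\CA=\CAd\circ\cD\circ\NA,\label{B1}\\
f^B|_{\TT_\ii}=\fl_\ii^\vee\circ\CA=\fs_\ii^\vee\circ\NA,\label{B2}\\
\fl_\ii=W\circ\NAd,\qquad \fs_\ii=W\circ\CAd.\label{B3}
\end{gather}
Their tropicalizations form a commutative diagram
$$\begin{CD}
\gr\mathcal S^\vee_\ii @<{\tro{\NA}}<< \mathcal C_\ii @>{\tro{\CA}}>>
 \gr\mathcal L^\vee_\ii\\
@V{\tro{\cD}}VV @VV{\tro{\varphi}}V @VV{\tro{\cD}}V\\
\gr\mathcal S_\ii @>{\tro{\CAd}}>> \widehat{\mathcal C}_\ii @<{\tro{\NAd}}<<
 \gr\mathcal L_\ii
\end{CD}$$
with unimodular isomorphisms in the rows and injections in the columns.
\end{theorema}

By \eqref{B1}, our $\varphi$ is the map constructed in \cite{GKS}.

Several ingredients are known. In type $A$, Magee \cite{M} matched the potential
on triples of decorated flags with that of Goncharov-Shen by choosing a $p$-map,
and Genz obtained $\varphi$ by modifying the $p$-map (see
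\cite[Section 9]{GKS}). For string cones in type $A$ see \cite{BF}, and for a
recent comparison of potentials on braid varieties see \cite[Theorem 4.14]{Ca}.
Sums along a path of a quiver, and their reduction to a monomial by mutations,
occur in \cite[Proposition 5.2]{GKS}, \cite[Proposition 3.8]{SW},
\cite[Lemma 11.7]{GS} and \cite[Lemma 4.8]{IY}. Schrader-Shapiro \cite{SS}
already use a $p$-map to study the regularity of such sums, and the link between
optimized seeds and global monomials is due to \cite[Section 9]{GHKK}. The
monomials $t_k$ below come from the Chamber Ansatz \cite{BFZ1,BZ}, and
Lemma~\ref{lem:BK} is \cite[Proposition 5.5]{GKS}; we include its short proof.
What we add is the use of the two observations above to reach
Theorem~\ref{thma} directly. No statement proved in \cite{GKS} is used.

\section{Background and Notations}

\subsection{Reduced words}
Let $(c_{a,b})_{a,b\in I}$, $I=[n]=\{1,\dots,n\}$, be the Cartan matrix of $G$.
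We write $\omega_a$ for the fundamental weights, $s_a$ for the simple
reflections and $w_0$ for the longest element of the Weyl group. Its length is
$N$, and $a^*$ is defined by $w_0\omega_a=-\omega_{a^*}$. A \emph{reduced word}
$\ii=(i_1,\dots,i_N)$ is always one for $w_0$. Each $a\in I$ is the last letter
of some reduced word. Any two reduced words are connected by \emph{$2$-moves}
$(a,b)\to(b,a)$, where $c_{a,b}=0$, and \emph{$3$-moves} $(a,b,a)\to(b,a,b)$,
where $c_{a,b}=-1$.

\subsection{Generalized minors}
Let $B=T\cN$ and $B^-=T\cN^-$ be opposite Borel subgroups and let
$\iota_a:SL_2\to G$ be the simple root embeddings. The elements
$\bar s_a=\iota_a\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
determine a lift $\bar u$ of each Weyl group element $u$. Let
$\Delta_{\omega_a}$ be the regular function on $G$ with value $\omega_a(t)$ on
$\cN^-t\,\cN$, and put
$\Delta_{u\omega_a,v\omega_a}(g)=\Delta_{\omega_a}(\bar u^{-1}g\bar v)$.
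By \cite[Theorem 1.17]{FZ}, if $us_a$ is longer than $u$, then
\begin{equation}\label{eq:FZ}
\Delta_{u\omega_a,\omega_a}\Delta_{us_a\omega_a,s_a\omega_a}
-\Delta_{us_a\omega_a,\omega_a}\Delta_{u\omega_a,s_a\omega_a}
=\prod_{b\neq a}\Delta_{u\omega_b,\omega_b}^{-c_{a,b}}.
\end{equation}
We restrict all minors to the open double Bruhat cell $G^{w_0,e}=Bw_0B\cap B^-$.
There $\Delta_{\omega_a,s_a\omega_a}$ is zero and
$D_a:=\Delta_{w_0\omega_a,\omega_a}$ is invertible.

\section{The cluster spaces of the base affine space}

\subsection{Cluster seeds}
A seed $\Sigma$ has a quiver with vertex set $M$, divided into mutable and frozen
vertices, and two tori $\TT_\Sigma$ and $\TX_\Sigma$ with coordinates
$(A_j)_{j\in M}$ and $(X_j)_{j\in M}$. If $j$ or $\ell$ is mutable,
$\epsilon_{j\ell}$ denotes the number of arrows $j\to\ell$ minus the number of
arrows $\ell\to j$. Write $[x]_+=\max(x,0)$. Mutation at a mutable vertex $k$
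replaces $A_k$ by $A_k'$, where
$$A_kA_k'=\Pi_++\Pi_-,\qquad \Pi_\pm=\prod_\ell A_\ell^{[\pm\epsilon_{k\ell}]_+}.$$
It inverts $X_k$ and reverses the arrows at $k$. For $j,\ell\ne k$, with $\sigma$
the sign of $\epsilon_{jk}$ (either sign if $\epsilon_{jk}=0$), it sets
\begin{equation}\label{eq:mut}
X_j'=X_j\,(1+X_k^{-\sigma})^{-\epsilon_{jk}},\qquad
\epsilon'_{j\ell}=\epsilon_{j\ell}+\epsilon_{jk}[\sigma\epsilon_{k\ell}]_+ .
\end{equation}
The spaces $\cA$ and $\cX$ are glued from the tori $\TT_\Sigma$ and $\TX_\Sigma$
of a mutation class along these maps \cite{FG,GHK}. A \emph{frozen monomial} is
a Laurent monomial in the frozen variables $A_j$. It is the same unit in every
seed.

\subsection{\texorpdfstring{$p$}{p}-maps}
A \emph{completion} of a seed is an integer matrix $(b_{j\ell})_{j,\ell\in M}$
with $b_{j\ell}=\epsilon_{j\ell}$ unless $j$ and $\ell$ are both frozen. A
\emph{$p$-map} is a regular map $p:\cA\to\cX$ which sends each $\TT_\Sigma$ to
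$\TX_\Sigma$ by $p^*X_j=\prod_\ell A_\ell^{b_{j\ell}}$, for a completion of
$\Sigma$. The next lemma is standard (\cite[Section 2]{GHK}).

\begin{lem}\label{lem:p}
\begin{enumerate}
\item Each completion of a seed comes from a unique $p$-map.
\item Let $p$ be a $p$-map and choose a frozen monomial $m_j$ for each frozen
$j$. There is a $p$-map $p'$ such that, in every seed, $p'^*X_j=m_j\,p^*X_j$ for
all frozen $j$. All $p$-maps arise from $p$ in this way.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y_j=\prod_\ell A_\ell^{b_{j\ell}}$ and mutate at $k$. Since
$y_k=\Pi_+/\Pi_-$, we have $1+y_k^{-\sigma}=A_kA_k'/\Pi_\sigma$. So $X'_k$ pulls
back to $y_k^{-1}$, and $X'_j$ pulls back to
$y_j\,(\Pi_\sigma/A_kA_k')^{\epsilon_{jk}}$ for $j\neq k$. In the latter $A_k$
cancels, $A'_k$ has exponent $-\epsilon_{jk}$, and any other $A_\ell$ has
exponent $b_{j\ell}+\epsilon_{jk}[\sigma\epsilon_{k\ell}]_+$. These exponents
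complete the mutated seed. The locus $1+X_k=0$ pulls back to $\Pi_++\Pi_-=0$, so
the monomial maps glue, which gives (1). For (2), change the completion in one
seed and note that a frozen $X_j$ enters \eqref{eq:mut} only as a factor of
$X_j'$.
\end{proof}

\subsection{Seeds associated to reduced words}
For a reduced word $\ii$ let $M=-I\cup[N]$ and $i_{-a}=a$. The vertices $k$ with
$i_k=a$ form \emph{row $a$}. We write $k^-$ and $k^+$ for the predecessor and the
successor of $k$ in its row. The last vertex of row $a$ is called $\bar a$, and
$\bar a^+=N+1$. The frozen vertices are the $-a$ and the $\bar a$. Omitting
arrows between two frozen vertices, the quiver of the seed $\ii$ has the arrows
$$k\to k^+,\qquad\text{and}\qquad
\ell\to k\quad\text{if } k<\ell<k^+<\ell^+ \text{ and } c_{i_k,i_\ell}=-1 .$$
Put $u_k=s_{i_1}\cdots s_{i_k}$, with $u_k=e$ for $k\le0$. We use the following
description of the cluster structure.

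\begin{thm}\label{thm:BFZ}
\begin{enumerate}
\item \textup{(\cite[Theorem 2.10]{BFZ2})} Setting
$A_k=\Delta_{u_k\omega_{i_k},\omega_{i_k}}$ identifies the regular functions on
$\cA$ with those on $G^{w_0,e}$.
\item \textup{(\cite[Theorem 3.5]{SSVZ}, \cite[Theorem 1.16]{FZ})} All reduced
words, with these minors, give seeds of the same $\cA$ and $\cX$. Up to
renumbering the vertices, a $2$-move keeps the seed, and a $3$-move at positions
$k-1,k,k+1$ is the mutation at $k-1$.
\end{enumerate}
\end{thm}

Since $s_b\omega_a=\omega_a$ for $b\neq a$, we have
$\Delta_{u_k\omega_{i_\ell},\omega_{i_\ell}}=A_\ell$ whenever $\ell\le k<\ell^+$.
In particular $A_{\bar a}=D_a$. Define
$$t_k=\frac{1}{A_{k^-}A_k}\prod_{\ell:\ \ell<k<\ell^+}A_\ell^{-c_{i_k,i_\ell}}
\quad\text{for } k\in[N],\qquad t_k=1\quad\text{for } k\notin[N].$$

\begin{lem}\label{lem:t}
There is a $p$-map $p_\ii$ with $p_\ii^*X_k=t_k/t_{k^+}$ for all vertices $k$ of
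the seed $\ii$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:p} we must show that $A_\ell$ has exponent $\epsilon_{k\ell}$
in $t_k/t_{k^+}$ if $k$ and $\ell$ are not both frozen. For $i_\ell=i_k$ the
exponent is $1$ if $\ell=k^+$, is $-1$ if $\ell=k^-$, and is $0$ otherwise. For
$i_\ell\ne i_k$ it is $-c_{i_k,i_\ell}(\chi(k)-\chi(k^+))$, where $\chi$ is the
indicator function of the open interval $(\ell,\ell^+)$. The difference is $1$ if
$\ell<k<\ell^+<k^+$, is $-1$ if $k<\ell<k^+<\ell^+$, and is $0$ otherwise. In
both cases this agrees with the arrows.
\end{proof}

\section{The potential and the decoration function}

\subsection{The potential}
A seed is \emph{optimized} for a frozen vertex $j$ if it has no arrow from $j$ to
a mutable vertex. The summand of $W$ attached to $j$ is the regular function
$W_j$ on $\cX$ which equals $X_j^{-1}$ in every seed optimized for $j$
(\cite[Section 9]{GHKK}). The existence of such seeds is part of what we prove.
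The following criterion holds for an arbitrary quiver.

\begin{prop}\label{prop:path}
Suppose that a seed contains a path $k_0\to k_1\to\dots\to k_s$ as a full
subquiver, with $j=k_0$ frozen and $k_1,\dots,k_s$ mutable. Let
$$F=\sum_{r=0}^{s}\,(X_{k_0}X_{k_1}\cdots X_{k_r})^{-1}.$$
If $p^*F$ is regular on $\cA$ for some $p$-map $p$, then $j$ has an optimized
seed and $W_j=F$.
\end{prop}

\begin{proof}
If $s>0$, mutate at the endpoint $k_s$. Its only neighbour on the path is
$k_{s-1}$. So the arrows among $k_0,\dots,k_{s-1}$ and the coordinates at
$k_0,\dots,k_{s-2}$ do not change, while $X_{k_{s-1}}^{-1}$ is multiplied by
$1+X_{k_s}^{-1}$. Thus $F$ is the sum attached to the shorter path in the new
seed. Repeating this, we reach a seed in which $F=X_j^{-1}$ and
$p^*F=\prod_\ell A_\ell^{-b_{j\ell}}$.

Suppose this seed had an arrow $j\to k$ with $k$ mutable. Then
$A_k=(\Pi_++\Pi_-)/A_k'$ would have a negative exponent in $p^*F$. The binomial
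$\Pi_++\Pi_-$ is not a unit, as $A_j$ divides exactly one of its terms. So $p^*F$
would have a pole on the torus obtained by mutating at $k$. Hence the seed is
optimized for $j$, and $W_j=X_j^{-1}=F$.
\end{proof}

For the base affine space we write $W_a$ for $W_{\bar a}$, so that
$W=\sum_{a\in I}(W_{-a}+W_a)$.

\subsection{The decoration function}
The decoration function of \cite{BK} is $f^B=\sum_{a\in I}(f^B_{-a}+f^B_a)$ with
$$f^B_{-a}=\Delta_{w_0\omega_a,s_a\omega_a}/D_a,\qquad
f^B_{a}=\Delta_{w_0s_a\omega_a,\omega_a}/D_a.$$
Each summand is regular on $G^{w_0,e}$, and hence on $\cA$.

\begin{lem}\label{lem:BK}
In the seed $\ii$ we have
$$f^B_{i_N}=\frac{A_{N^-}}{A_N}\qquad\text{and}\qquad
f^B_{-a}=\sum_{k\in[N],\ i_k=a}t_k\quad(a\in I).$$
\end{lem}

\begin{proof}
The first formula holds because $u_{N-1}=w_0s_{i_N}$. For the second put
$q_k=\Delta_{u_k\omega_a,s_a\omega_a}/\Delta_{u_k\omega_a,\omega_a}$, so that
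$q_0=0$ and $q_N=f^B_{-a}$. If $i_k\ne a$, then $q_k=q_{k-1}$. If $i_k=a$,
dividing \eqref{eq:FZ} for $u=u_{k-1}$ by $A_{k^-}A_k$ gives $q_k-q_{k-1}=t_k$.
\end{proof}

\section{Proof of Theorem \ref{thma}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thma}]
Fix a reduced word $\ii$, put $p=p_\ii$, and let $a\in I$.

Row $a$ without its last vertex is a full subquiver $-a=k_0\to\dots\to k_s$ of
the seed $\ii$. By Lemma~\ref{lem:t}, $p^*(X_{k_0}\cdots X_{k_r})^{-1}=t_{k_r^+}$.
So by Lemma~\ref{lem:BK} the sum $F$ of this path pulls back to the regular
function $f^B_{-a}$. Proposition~\ref{prop:path} gives $W_{-a}=F$, and therefore
$$p^*W_{-a}=f^B_{-a}.$$

Next pass to the seed of a reduced word ending in $a$. The only possible arrow
at $\bar a=N$ is $N^-\to N$, so $W_a=X_N^{-1}$, and $p^*W_a$ is $A_{N^-}$ times a
frozen monomial. By Lemma~\ref{lem:BK} the same is true of $f^B_a$. Hence
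$$p^*W_a=m_{\bar a}\,f^B_a$$
for a frozen monomial $m_{\bar a}$.

The rescaling in Lemma~\ref{lem:p}(2) divides $p^*W_j$ by $m_j$, as one sees in a
seed optimized for $j$. So exactly one rescaling of $p$ matches all summands,
namely the one given by the $m_{\bar a}$ just found and $m_{-a}=1$.
\end{proof}

As $\ii$ was arbitrary, the proof also shows that in the seed of every reduced
word
\begin{equation}\label{eq:phi}
\varphi^*X_k=t_k/t_{k^+}\qquad\text{whenever } k^+\le N.
\end{equation}

\begin{ex}
Let $G=SL_3$ and $\ii=(1,2,1)$. The arrows are $-1\to1\to3$ and $2\to1\to-2$.
The potential is
$$W=X_{-1}^{-1}(1+X_1^{-1})+X_{-2}^{-1}+X_3^{-1}+X_2^{-1}(1+X_1^{-1}),$$
and $\varphi$ pulls $(X_{-1},X_{-2},X_1,X_2,X_3)$ back to
$$\Big(\frac{A_{-1}A_1}{A_{-2}},\ \frac{A_{-2}A_2}{A_1},\
\frac{A_{-2}A_3}{A_{-1}A_2},\ \frac{A_1A_2}{A_{-2}A_3},\ \frac{A_3}{A_1}\Big).$$
\end{ex}

\section{Lusztig and string parametrizations via cluster varieties}
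\label{sec:param}

\subsection{Geometric lifts of the graded cones}
We recall the definitions of \cite{GKS}. Let
$\HH=\mathbb G_m^I\times\mathbb G_m^N$, with coordinates $(\lambda,x)$. The
transition maps $\Phi$ (for Lusztig data) and $\Psi$ (for string data) of a move
change only the coordinates $x_k$ at the positions of the move. For a $2$-move
both maps swap these coordinates. For a $3$-move they are
$$\Phi(x,y,z)=\Big(\frac{yz}{x+z},\,x+z,\,\frac{xy}{x+z}\Big),\qquad
\Psi(x,y,z)=\Big(\frac{yz}{xz+y},\,xz,\,\frac{xz+y}{z}\Big).$$
Define endomorphisms of $\HH$ by
$$\cD(\lambda,x)=\Big(\big(\textstyle\prod_b\lambda_b^{c_{a,b}}\big)_a,\ x\Big),
\qquad
\Theta(\lambda,x)=\Big((\lambda_{a^*})_a,\
\big(\lambda_{i_k}x_k^{-1}\textstyle\prod_{\ell>k}x_\ell^{-c_{i_k,i_\ell}}\big)_k\Big).$$
The tropicalization of $\Theta$ is the linear map between string and Lusztig data
of \cite{MG,CMMG}. For $a\in I$ choose moves leading from $\ii$ to a word ending
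in $a$. Let $x^\Phi$ and $x^\Psi$ be the images of $x$ under the corresponding
transition maps, and put
$$\fl_{\ii,a}=\sum_{i_k=a}x_k,\qquad \fl_{\ii,-a}=\lambda_{a^*}/x^\Phi_N,\qquad
\fs_{\ii,a}=x^\Psi_N,\qquad \fs_{\ii,-a}=\fl_{\ii,a}\circ\Theta.$$
The proof of Theorem~\ref{thmb} shows that the choice of moves does not matter.
Let $\fl_\ii$ and $\fs_\ii$ be the sums of these functions over $\pm I$.

Tropicalization replaces $(+,\cdot,/)$ by $(\min,+,-)$ in a subtraction-free
expression. The cone cut out by such a function $f$ is the set of integral points
with $\tro{f}\ge0$. The cones $\gr\mathcal L_\ii$, $\gr\mathcal S_\ii$,
$\gr\mathcal L^\vee_\ii$, $\gr\mathcal S^\vee_\ii$ are cut out by $\fl_\ii$,
$\fs_\ii$, $\fl_\ii^\vee$, $\fs_\ii^\vee$, respectively (see also
Remark~\ref{rem:string}).

\begin{defi}\label{def:maps}
We define homomorphisms $\CA,\NA:\TT_\ii\to\HH$ and $\NAd,\CAd:\HH\to\TX_\ii$ by
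\begin{gather*}
\CA=\big((D_{a^*}^{-1})_a,\ (t_k)_k\big),\qquad
\NA=\big((D_a^{-1})_a,\ (A_{k^-}/A_k)_k\big),\\
\NAd(\lambda,x)_k=\begin{cases}1/x_{k^+}&\text{if }k<0,\\
x_k/x_{k^+}&\text{if $k$ is mutable},\\
x_k/\lambda_{a^*}&\text{if }k=\bar a,\end{cases}
\qquad \CAd=\NAd\circ\Theta.
\end{gather*}
\end{defi}

\begin{rem}
These are the maps $\gr\CA_\ii$, $\gr\NA_\ii$, $\gr\NAd_\ii$, $\gr\CAd_\ii$ of
\cite{GKS}. Two formulas in the first arXiv version are to be read as in the
later paper \cite{KS}: the mutation of $X_j$ is \eqref{eq:mut}, and the exponent
$\{k,\ell\}$ for $k<\ell<k^+$ is $-c_{i_k,i_\ell}$.
\end{rem}

\subsection{Transition maps}
The following local computation is well known (cf.\ \cite{BFZ1,BZ} and
\cite[Section 4]{GKS}).

\begin{lem}\label{lem:moves}
Under a move, $(t_k)_k$ changes by $\Phi$ and $(A_{k^-}/A_k)_k$ changes by
$\Psi$. The product of the $X_k$ over any row does not change.
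\end{lem}

\begin{proof}
Written in minors, $t_\ell$ and $A_{\ell^-}/A_\ell$ depend only on $u_{\ell-1}$
and $i_\ell$, so only the positions of the move matter. The claims are clear for
a $2$-move. A $3$-move $(a,b,a)\to(b,a,b)$ replaces consecutive variables $P,A,Q$
of row $a$ and $R,S$ of row $b$ by $P,Q$ and $R,A',S$. The arrows at $A$ come from
$P,S$ and go to $Q,R$, so $AA'=PS+QR$. The two triples change by
$$\Big(\frac{vR}{PA},\frac{wA}{RS},\frac{vS}{AQ}\Big)\mapsto
\Big(\frac{wP}{RA'},\frac{vA'}{PQ},\frac{wQ}{A'S}\Big),\qquad
\Big(\frac PA,\frac RS,\frac AQ\Big)\mapsto
\Big(\frac R{A'},\frac PQ,\frac{A'}S\Big),$$
where $v,w$ are monomials in the other rows. By the exchange relation
$x+z=vA'/PQ$ for the first triple and $xz+y=AA'/QS$ for the second, so these maps
are $\Phi$ and $\Psi$.

Let $X$ be the $\cX$-coordinate at $A$. Mutation multiplies the coordinates at
$P,S$ by $X/(1+X)$ and those at $Q,R$ by $1+X$. So each of the two rows gains a
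factor $X$. This is compensated, since $X$ leaves row $a$ and $X^{-1}$ joins
row $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
The maps $\NA$ and $\NAd$ are inverted by taking partial products along the rows,
and $\Theta$ is triangular with diagonal exponents $-1$ in $x$. To invert $\CA$,
start from the $A_{\bar a}=D_a$ and solve $t_k$ for $A_{k^-}$ in the order
$k=N,\dots,1$. This is possible because every other $A_\ell$ in $t_k$ has
$\ell^+>k$. So all four maps are isomorphisms.

Put $K_a=\prod_bD_b^{c_{a,b}}$, so that $\cD\circ\CA=((K_{a^*}^{-1})_a,(t_k)_k)$.
The product of $A_{\ell^-}/A_\ell$ over all $\ell>k$ in row $b$ is
$\Delta_{u_k\omega_b,\omega_b}/D_b$. Hence the coordinate $x_k$ of
$\Theta\circ\cD\circ\NA$ is
$(A_k/A_{k^-})\prod_b\Delta_{u_k\omega_b,\omega_b}^{-c_{i_k,b}}=t_k$, and
\begin{equation}\label{eq:theta}
\Theta\circ\cD\circ\NA=\cD\circ\CA .
\end{equation}
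For a word ending in $a$, the definition of $t_N$ and Lemma~\ref{lem:BK} give
\begin{equation}\label{eq:last}
f^B_a=A_{N^-}/A_N=(K_at_N)^{-1}.
\end{equation}

By \eqref{eq:phi}, the product of the $X_k$ over row $a$ pulls back to
$\varphi^*X_{\bar a}/t_{\bar a}$. For a word ending in $a$ we have
$\varphi^*X_N=1/f^B_a$, so this pullback is $K_a$ by \eqref{eq:last}. By
Lemma~\ref{lem:moves}, $\varphi^*X_{\bar a}=t_{\bar a}K_a$ for every word.
Together with \eqref{eq:phi} and \eqref{eq:theta} this is \eqref{B1}.

Lemma~\ref{lem:BK} and \eqref{eq:theta} give
$f^B_{-a}=\fl_{\ii,a}\circ\cD\circ\CA=\fs_{\ii,-a}\circ\cD\circ\NA$.
Lemma~\ref{lem:moves} and \eqref{eq:last} give
$f^B_{a}=\fl_{\ii,-a}\circ\cD\circ\CA=\fs_{\ii,a}\circ\cD\circ\NA$.
Summing over $a$ yields \eqref{B2}.

Finally, substitute \eqref{B1} and \eqref{B2} into $f^B=W\circ\varphi$ and cancel
the surjective maps $\cD\circ\CA$ and $\cD\circ\NA$. This gives \eqref{B3}. The
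diagram is the tropicalization of \eqref{B1}--\eqref{B3}, and its columns are
injective because the Cartan matrix is nondegenerate.
\end{proof}

\begin{rem}\label{rem:string}
We check that $\gr\mathcal S_\ii$ is the usual graded string cone. The
inequalities $\tro{\fs_{\ii,-a}}\ge0$ are Littelmann's weight inequalities
\cite[Proposition 1.5]{Lit}. By \cite[Theorems 3.10 and 5.8]{BZ}, the ungraded
string cone is cut out by the functions
$\Delta_{w_0\omega_a,s_a\omega_a}(g_\ii(x))$, $a\in I$, where
$$g_\ii(x)=\prod_{k=1}^N\iota_{i_k}\begin{pmatrix}x_k^{-1}&0\\1&x_k\end{pmatrix}.$$
These functions are the $\fs_{\ii,a}$. Indeed, a multiplication in $SL_3$ shows
that $g_\ii(x)$ is unchanged when a move is applied to $\ii$ and $\Psi$ to $x$.
So we may assume $i_N=a$. The $k$-th factor lies in $\cN\bar s_{i_k}\cN$. Hence
$D_a$ is $1$ on $g_\ii(x)$ and $0$ on the product of its first $N-1$ factors.
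Expanding along the last factor gives
$\Delta_{w_0\omega_a,s_a\omega_a}(g_\ii(x))=x_ND_a(g_\ii(x))=x_N$.
\end{rem}

\end{document}
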